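# Partition Function and Unique Specific Heat Maximum of the Anharmonic Algebraic Model at All Temperatures

Claude

*Autonomous unpublished manuscript*

## Abstract

The vibrational thermodynamics of a diatomic molecule is studied in the $U(2)$ Morse model, without a high-temperature assumption. The error-function formula for the partition function is completed to a sequence of closed forms whose relative error is $O(N^{-K})$ at order $K$, uniformly in temperature, with an explicit constant. The exact specific heat is proved to have one and only one stationary point, a nondegenerate maximum, for every boson number $N\ge2$. The critical temperature of the model is therefore uniquely defined. Its value and the height of the peak are obtained for large $N$, including a correction that depends on the parity of $N$.

## 1. Anharmonic Algebraic Model

In the $U(2)$ description of a molecular bond [1], a representation with $N$ bosons gives the vibrational levels

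$$
\varepsilon_v=\hbar\omega_0\Big(v+\frac12-\frac{v^2}{N}\Big),\qquad v=0,1,\dots,[N/2]. \tag{1}
$$

Apart from an additive constant, these are the levels of a Morse oscillator with anharmonicity $x_e=1/(N+1)$ and well depth

$$
D=\hbar\omega_0\frac{(N+1)^2}{4N}. \tag{2}
$$

We allow any real $N\ge2$, so that every Morse spectrum with at least two levels is included.

Angelova and Frank [2] replaced the sum over the levels (1) by an integral and expressed the high-temperature thermodynamic functions through the imaginary error function. In [3] they observed that the resulting specific heat has a peak, called its position the critical temperature $T_C$, and found numerically that $N\hbar\omega_0/4k_BT_C=6.1332642$ in that approximation.

The Morse sum has since been treated by Poisson summation [4], by other exact and approximate forms [5], and by the Euler–Maclaurin formula [6]. Exact relations between truncated theta sums and Mordell integrals are also known [7]. The peak has been displayed for particular molecules [6,8], and its existence follows from the vanishing of the specific heat at both ends of the temperature range [9]. That argument does not limit the number of peaks, and a finite spectrum can have more than one [10]. To our knowledge, the number has not been determined for the Morse spectrum, nor has an error bound uniform in temperature been given for the closed forms.

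This paper supplies both. Section 2 gives the uniform error bound. Section 3 contains the main result, that the exact specific heat has a single peak for every $N$. Section 4 locates the peak.

## 2. Vibrational Partition Function

With $\beta=1/k_BT$, introduce

$$
\theta=\beta\hbar\omega_0,\quad t=\frac{\theta}{N},\quad \lambda=\frac N2,\quad x=t\lambda^2,\quad \delta=\lambda-[\lambda],\quad \eta=\frac12-\delta .
$$

There are $M=[\lambda]+1$ levels. In terms of $l=\lambda-v$, the partition function is

$$
Z_N=\sum_v e^{-\beta\varepsilon_v}=e^{-\theta/2-x}\,\Theta(t),\qquad \Theta(t)=\sum_{l=\delta,\,\delta+1,\dots,\lambda}e^{tl^2}. \tag{3}
$$

We use the standard Gaussian linearization,

$$
\langle F\rangle=\frac1{\sqrt{4\pi t}}\int_{-\infty}^{\infty}e^{-s^2/4t}F(s)\,ds,\qquad \langle e^{ls}\rangle=e^{tl^2}. \tag{4}
$$

Define

$$
G(s)=\frac1{1-e^{-s}}-\frac1s=\frac12+2\int_0^\infty\frac{\sin s\xi}{e^{2\pi\xi}-1}\,d\xi , \tag{5}
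$$

where the second form follows from the partial fractions of $\coth(s/2)$. Summing a geometric progression gives

$$
\sum_l e^{ls}=\int_0^\lambda e^{ls}\,dl+e^{\lambda s}G(s)+\Big(\frac1s-\frac{e^{\delta s}}{e^s-1}\Big).
$$

The even part of the last bracket is $\sinh(\eta s)/(2\sinh(s/2))$. For integer $N$ this is the constant $\eta$, equal to $1/2$ for even $N$ and $0$ for odd $N$. Also, $\langle e^{\lambda s}G(s)\rangle=e^x\langle G(\theta+s)\rangle$, since $2t\lambda=\theta$. Averaging therefore gives, for integer $N$,

$$
e^{\theta/2}Z_N=\frac12\sqrt{\frac\pi t}\,e^{-x}\operatorname{erfi}\sqrt x+\eta e^{-x}+\frac12+2\int_0^\infty\frac{e^{-t\xi^2}\sin\theta\xi}{e^{2\pi\xi}-1}\,d\xi . \tag{6}
$$

This is an identity of Abel–Plana or Mordell type (compare [4,7]), and we do not claim it as new. Expanding the factor $e^{-t\xi^2}$ leads to the following estimate.

**Theorem 1.** *For integers $N\ge2$ and $K\ge1$, define $Z_N^{(K)}$ by*

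$$
e^{\theta/2}Z_N^{(K)}=\frac12\sqrt{\frac\pi t}\,e^{-x}\operatorname{erfi}\sqrt x+\eta e^{-x}+\sum_{k=0}^{K-1}\frac1{k!}\Big(\frac\theta N\Big)^kG^{(2k)}(\theta). \tag{7}
$$

*Then at every temperature*

$$
\left|\frac{Z_N^{(K)}}{Z_N}-1\right|\le\epsilon_K:=\frac{\sqrt2}{\pi}\,\zeta(K+1)\Big(\frac{K}{\pi eN}\Big)^K . \tag{8}
$$

*In particular, $\epsilon_1<0.087/N$, $\epsilon_2<0.03/N^2$, and $\epsilon_K<2e^{-\pi N}$ for $K=[\pi N]$.*

*Proof.* Let $r_K(z)=e^{-z}-\sum_{k<K}(-z)^k/k!$. Taylor's formula gives $|r_K(z)|\le|z|^K/K!$ for $\operatorname{Re}z\ge0$. By (5)–(7),

$$
\rho_K:=e^{\theta/2}\big(Z_N-Z_N^{(K)}\big)=2\operatorname{Im}\int_0^\infty\frac{e^{i\theta\xi}\,r_K(t\xi^2)}{e^{2\pi\xi}-1}\,d\xi . \tag{9}
$$

In the sector $0\le\arg\xi\le\pi/4$ the integrand is analytic, is regular at the origin, and decays exponentially. We may thus integrate along $\xi=(1+i)w$, which gives

$$
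|\rho_K|\le\frac{2\sqrt2}{K!}\Big(\frac2N\Big)^K\int_0^\infty(\theta w)^Ke^{-\theta w}\,\frac{w^K\,dw}{e^{2\pi w}-1}.
$$

The temperature is eliminated by $(\theta w)^Ke^{-\theta w}\le(K/e)^K$. The remaining integral equals $K!\,\zeta(K+1)/(2\pi)^{K+1}$, so $|\rho_K|\le\epsilon_K$. Since $e^{\theta/2}Z_N\ge1$, this proves (8). ∎

For noninteger $N$, the same proof applies when $\eta$ in (6) and (7) is replaced by $\langle\sinh(\eta s)/(2\sinh(s/2))\rangle$.

The first term of (7) is the partition function of [2], with $N/2$ in place of $[N/2]$. Taken alone, it has a relative error tending to $100\%$ as $T\to0$. By contrast, for HCl, where $N=56$ [3], the relative error of $Z_N^{(2)}$ is below $10^{-5}$ at all temperatures.

The power $N^{-K}$ in (8) cannot be improved, because at fixed $\theta$ one has $\rho_K=(\theta/N)^KG^{(2K)}(\theta)/K!+O(N^{-K-1})$. When $N\to\infty$ at fixed $\theta$, the right side of (7) tends to $1/\theta+G(\theta)=1/(1-e^{-\theta})$. The full quantum harmonic oscillator is thus recovered.

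## 3. Thermodynamic Vibrational Functions

### 3.1 Uniform Approximations

The free energy, mean energy and specific heat are given by

$$
\beta F_N=-\ln Z_N,\qquad \beta U_N=-t\,\partial_t\ln Z_N,\qquad C_N/k_B=t^2\partial_t^2\ln Z_N ,
$$

with derivatives taken at fixed $N$. For $N\ge K$ we have $\epsilon_K<0.09$, so $Z_N^{(K)}>0$. The same formulas then define closed forms $F_N^{(K)}$, $U_N^{(K)}$ and $C_N^{(K)}$.

**Corollary.** *For each $K$ there is a constant $\kappa_K$ such that, for all $N\ge\max(2,K)$ and all $T>0$,*

$$
\beta\big|F_N-F_N^{(K)}\big|+\beta\big|U_N-U_N^{(K)}\big|+\big|C_N-C_N^{(K)}\big|/k_B\le\kappa_KN^{-K}. \tag{10}
$$

*Proof.* Apply $t^n\partial_t^n$, with $n\le2$, to (9) on the rotated contour. Each resulting term contains a factor $(i\theta\xi)^{n-j}z^jr_K^{(j)}(z)$, where $z=t\xi^2$ and $|z^jr_K^{(j)}(z)|\le|z|^{\max(K,j)}$. Powers of $\theta w$ are again absorbed by $e^{-\theta w}$. Hence $t^n\partial_t^n\rho_K=O(N^{-K})$ uniformly in $T$.

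Put $\mathcal Z=e^{\theta/2}Z_N=\sum_ve^{-e_v}$, where $e_v=\beta(\varepsilon_v-\varepsilon_0)$ satisfies $\theta v/2\le e_v\le\theta v$. Grouping the terms in fours,

$$
\sum_ve^{-e_v/2}\le\sum_ve^{-\theta v/4}\le4\sum_ve^{-\theta v}\le4\mathcal Z .
$$

Consequently $|t^n\partial_t^n\mathcal Z|=\sum_ve_v^ne^{-e_v}$ is at most a constant times $\mathcal Z$. Since $\mathcal Z\ge1$, differentiating $\ln(Z_N^{(K)}/Z_N)=\ln(1-\rho_K/\mathcal Z)$ gives (10). ∎

### 3.2 Specific Heat

We now consider the exact specific heat,

$$
\mathcal C(t)=C_N/k_B=t^2(\ln\Theta)''(t). \tag{11}
$$

**Theorem 2.** *For every real $N\ge2$ there is a temperature $T_C$ such that $dC_N/dT>0$ for $0<T<T_C$ and $dC_N/dT<0$ for $T>T_C$. The maximum at $T_C$ is nondegenerate.*

The proof uses only $M\ge2$ and $0\le\delta\le1$. It therefore also covers even $N\ge4$ with the threshold level $l=0$ omitted.

The idea is to show that a straight line meets the curve $U_N(T)$ at most three times, whereas a local minimum of $C_N$ would produce four intersections. The representation (4) allows these intersections to be counted through a smooth elementary function. We have $\Theta=\langle\chi\rangle$, where

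$$
\chi(s)=\sum_l\cosh ls=\cosh\Big(\frac{M-1+2\delta}{2}\,s\Big)\frac{\sinh(Ms/2)}{\sinh(s/2)} . \tag{12}
$$

The property of $\chi$ that we need is proved in Section 3.3.

**Lemma.** *Let $M\ge3$, $0\le\delta\le1$ and $\gamma>0$. Then*

$$
Q(s)=\frac{\chi''}{\chi}+2\gamma\Big(\frac{\chi'}{s\chi}-\frac1{s^2}\Big) \tag{13}
$$

*has at most one stationary point on $s>0$.*

We also use Laguerre's form of Descartes' rule of signs [11]. If $h\not\equiv0$ is continuous, grows at most exponentially, and changes sign $n$ times on $s>0$, then $\int_0^\infty e^{-\tau s^2}h(s)\,ds$ has at most $n$ zeros on $\tau>0$, counted with multiplicity. To see this, multiply by $e^{\tau s_0^2}$, where $s_0$ is a sign change, and differentiate in $\tau$. This replaces $h$ by $(s_0^2-s^2)h$, which has one sign change fewer. Rolle's theorem completes the induction.

*Proof of Theorem 2.* If $M=2$, then $\mathcal C=z^2/\cosh^2z$ with $z=\beta(\varepsilon_1-\varepsilon_0)/2$. Its derivative vanishes only at the simple root of $z\tanh z=1$, which settles this case.

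Let $M\ge3$. For $\gamma>0$ and real $b$, put

$$
\Phi(t)=\frac{\Theta'}{\Theta}+\frac\gamma t-b,\qquad\text{so that}\qquad \Phi'(t)=\frac{\mathcal C(t)-\gamma}{t^2}. \tag{14}
$$

The zeros of $\Phi$ are the intersections of $U_N(T)$ with a line of slope $\gamma k_B$.

Integration by parts in (4) gives $\langle sF\rangle=2t\langle F'\rangle$. Since $\Theta'=\langle\chi''\rangle$, we obtain

$$
t\,\Theta\,\Phi=\langle h\rangle,\qquad h(s)=\frac s2\chi'(s)+\gamma\chi(s)-\frac{bs}2\int_0^s\chi(s')\,ds' .
$$

The function $h$ is even, $h(0)=\gamma M>0$, and

$$
\frac d{ds}\Big(\frac{2h}{s}\Big)=\chi\,(Q-b).
$$

By the Lemma and Rolle's theorem, $Q-b$ has at most two distinct positive zeros. Hence $h$ has at most three. The rule of signs, with $\tau=1/4t$, shows that

$$
\Phi\ \text{has at most three zeros on }t>0,\ \text{counted with multiplicity.} \tag{15}
$$

Now let $t_0$ be any stationary point of $\mathcal C$. Choose $\gamma=\mathcal C(t_0)>0$, and choose $b$ so that $\Phi(t_0)=0$. By (14), this zero has order at least three.

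If $\mathcal C''(t_0)=0$, the order is at least four, contrary to (15). If $\mathcal C''(t_0)>0$, then $\Phi$ is negative just to the left of $t_0$. But $\Phi\to+\infty$ as $t\to0^+$, so there is a fourth zero, again contrary to (15).

Every stationary point is therefore a nondegenerate maximum. There cannot be two, since a minimum would lie between them. There is one, because $\mathcal C$ is positive and tends to zero as $t\to0$ and as $t\to\infty$. ∎

### 3.3 Proof of the Lemma

We show that every stationary point of $Q$ is a strict maximum, which implies that there is at most one.

**Elementary functions.** For $z>0$, let

$$
Y=z\coth z,\quad f=\frac{z^2}{\sinh^2z},\quad V=z\tanh z,\quad g=\frac{z^2}{\cosh^2z},
$$

$$
\varphi=-zf'=2f\,(Y-1),\qquad \psi=-zg'=2g\,(V-1).
$$

Here $Y$ and $V$ increase, $f$ decreases, $Y>z>V$, and $Y>1>f$. Using $f=Y-zY'$, we have

$$
Y=1+\sum_{n\ge1}\frac{2z^2}{z^2+n^2\pi^2},\qquad Y+f=2+\sum_{n\ge1}\frac{4z^4}{(z^2+n^2\pi^2)^2}.
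$$

Thus $(Y-1)/z^2$ decreases from $1/3$, and $Y+f$ increases from $2$. We need two further bounds:

$$
\varphi<\frac89,\qquad z\varphi<\frac32 . \tag{16}
$$

The inequality of the arithmetic and geometric means gives $\sinh^2z\ge z^2+z^4/3+2z^6/45>3z^4/4$. Hence $z^2f<4/3$, and the first bound follows from $Y-1\le z^2/3$.

For the second, write $z\varphi=2\,(z^2f)(\coth z-1/z)$. The last factor is increasing. There are three ranges.

- For $z\le2$, we have $z\varphi<2\cdot\frac43\cdot0.538<\frac32$.
- For $2\le z\le\frac52$, the factor $z^2f$ decreases, since $z(\ln z^2f)'=4-2Y<0$. Hence $z\varphi<2\cdot1.217\cdot0.614<\frac32$.
- For $z\ge\frac52$, the function $z\varphi$ decreases, since $z(\ln z\varphi)'=3-2Y+\frac{Y-f}{Y-1}\le5-2Y<0$.

**Derivatives of $Q$.** Put

$$
\sigma=\frac1s,\qquad y=\frac s2,\qquad q=My,\qquad p=(M-1+2\delta)\,y .
$$

The hypotheses give

$$
q\ge3y,\qquad \tfrac23q\le p\le\tfrac43q . \tag{17}
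$$

Subscripts will denote arguments, as in $Y_q=Y(q)$. Define

$$
A=V_p-Y_y,\qquad B=Y_q-Y_y>0 .
$$

By (12), $\chi'/\chi=\sigma V_p+\sigma Y_q-\sigma Y_y$. Each of the functions $u=\sigma V_p,\ \sigma Y_q,\ \sigma Y_y$ satisfies $du/ds+u^2=\text{const}$. It follows that $\chi''/\chi=\text{const}+2\sigma^2AB$, and so

$$
\tfrac12Q=\text{const}+(\sigma A)(\sigma B)+\gamma\sigma^2\,(V_p+Y_q-Y_y-1).
$$

The required derivatives are

$$
\partial_\sigma(\sigma Y_y)=f_y,\quad \sigma\partial_\sigma^2(\sigma Y_y)=\varphi_y,\quad \partial_\sigma(\sigma V_p)=-g_p,\quad \sigma\partial_\sigma^2(\sigma V_p)=-\psi_p ,
$$

with the same formulas for $q$ as for $y$. They give

$$
\tfrac12\partial_\sigma Q=\sigma\,[\gamma(R-2)-S],\qquad \tfrac12\partial_\sigma^2Q=I-\gamma J, \tag{18}
$$

where

$$
\begin{aligned}
R&=V_p-g_p+(Y_q+f_q)-(Y_y+f_y),\\
S&=(g_p+f_y)B+(f_y-f_q)A,\\
I&=2(g_p+f_y)(f_y-f_q)-(\psi_p+\varphi_y)B+(\varphi_q-\varphi_y)A,\\
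J&=2+2g_pV_p+2(f_y-f_q)+\varphi_y-\varphi_q .
\end{aligned}
$$

By (16), $J>0$. Also $S=\frac12s^3(\chi''/\chi)'>0$. Indeed, $(\chi''/\chi)'$ is the covariance of $l^2$ and $l\tanh ls$ under the weights $\cosh ls$, and both functions increase with $l\ge0$.

At a stationary point, therefore,

$$
R>2,\qquad \gamma=\frac S{R-2}. \tag{19}
$$

It remains to show that $I-\gamma J<0$ there. We separate two cases at $y=\ln3$, where

$$
\coth y=\tfrac54,\qquad 1.373<Y_y<1.374,\qquad 0.678<f_y<0.679 .
$$

**Case $y\ge\ln3$.** Since $p\ge2y$,

$$
V_p\ge2y\tanh2y\ge\tfrac{80}{41}\,y>\tfrac54\,y\ge Y_y .
$$

Thus $A>0$ and $\psi_p+\varphi_y\ge2(g_p+f_y)(Y_y-1)$.

Next, $(Y_q-1)/(Y_y-1)\le M^2$ and $\sinh My/\sinh y\ge e^{(M-1)y}\ge3^{M-1}\ge M^2$. Therefore

$$
\frac{\varphi_q}{\varphi_y}\le\Big(\frac{M^2\sinh y}{\sinh My}\Big)^2\le1 .
$$

Combining these inequalities,

$$
I<2(g_p+f_y)\,[\,f_y-(Y_y-1)B\,].
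$$

Here $B\ge3y-\frac54y>1.92$, so $(Y_y-1)B>0.71>f_y$. Hence $I<0$, and $I-\gamma J<0$.

**Case $y<\ln3$.** Now $f_y>2/3$, and $\Delta:=Y_y-f_y$ lies between $0$ and $0.7$.

First, $p>3/2$. Otherwise (17) would give $q\le9/4$, and then

$$
R<V(\tfrac32)+(Y+f)(\tfrac94)-2<1.358+2.531-2<2,
$$

contrary to (19). It follows that $V_p>1$ and $\psi_p>0$. The quantity $W=A+f_y=V_p-\Delta$ thus satisfies $0<W<p$.

Second, $\gamma>f_y$. Direct expansion gives

$$
S-f_y(R-2)=g_p(B+f_y)+f_y(2-\Delta)-f_qW. \tag{20}
$$

Put $z=q/3$. By (17), $y\le z$ and $W<4z$, so

$$
\frac{f_qW}{f_y}\le4z\,\frac{f(3z)}{f(z)}=\frac{4z}{\big(1+\frac43\sinh^2z\big)^2}\le\frac{4z}{\big(1+\frac43z^2\big)^2}\le\frac98<2-\Delta .
$$

The maximum $9/8$ is taken at $z=1/2$. Thus (20) is positive, and (19) gives $\gamma>f_y$.

Since $J>0$, it now suffices to show that $I-f_yJ<0$. A second expansion gives

$$
I-f_yJ=-2f_y+(\varphi_q-\varphi_y)W-\varphi_yB-\psi_p(B+f_y)-2g_pf_q . \tag{21}
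$$

The last three terms are negative. If $\varphi_q\le\varphi_y$, the whole expression is negative. Otherwise, (16), (17) and $p>3/2$ give

$$
(\varphi_q-\varphi_y)W<\tfrac43\,q\varphi_q-\tfrac32\varphi_y<2-3f_y(Y_y-1)\le2-2(1-f_y)=2f_y .
$$

The last inequality uses $3f_y\ge2$ and $Y_y-1\ge1-f_y$. So (21) is negative in this case too, and the Lemma is proved. ∎

## 4. Critical Temperature

By Theorem 2, any stationary point of the specific heat is its global maximum. A local calculation is therefore enough to find $T_C$. The convenient variables are

$$
L=\frac{N+1}2,\qquad X=tL^2=\beta D .
$$

Define

$$
m(X)=\int_0^1e^{Xu^2}du=\sum_{k\ge0}\frac{X^k}{k!\,(2k+1)},\qquad c(X)=X^2(\ln m)'' .
$$

The function $c$ is the specific heat of the integral approximation of [2,3].

It too has exactly one stationary point $X_*$, a nondegenerate maximum. To see this, note that the coefficient of $X^k/k!$ in $Xm'+(\gamma-bX)m$ is

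$$
\frac{(k+\gamma)(2k-1)-bk(2k+1)}{4k^2-1}.
$$

For $k=0,1,2,\dots$, the numerator changes sign at most twice and the denominator once. Descartes' rule for power series [11] bounds the number of positive zeros by the number of these sign changes. This gives the analogue of (15), and the argument following (15) applies. A maximum exists because $c(0)=0$, while the standard expansion [12]

$$
m\sim\frac{e^X}{2X}\Big(1+\frac1{2X}+\frac3{4X^2}+\frac{15}{8X^3}+\cdots\Big)
$$

gives $c=1+1/X+O(X^{-2})$.

Put $j=Xm'/m$ and $E=j+c$. The root found in [3] is $X_*\approx6.13326$. At this point the series for $m$ and equation (25) below give

$$
m\approx42.03,\qquad j\approx4.9833,\qquad E\approx6.3058,\qquad c_*=c(X_*)\approx1.3225 .
$$

**Theorem 3.** *As $N\to\infty$ through real values,*

$$
k_BT_C=\frac D{X_*}\Big[1+a_1\frac\eta L+\frac{a_2}{L^2}+O\Big(\frac{\eta^2}{L^2}+\frac1{L^3}\Big)\Big], \tag{22}
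$$

$$
\frac{C_N(T_C)}{k_B}=c_*+b_1\frac\eta L-\frac{b_2}{L^2}+O\Big(\frac{\eta^2}{L^2}+\frac1{L^3}\Big). \tag{23}
$$

*The coefficients, with all functions evaluated at $X_*$, are*

$$
a_1=\frac{j\,(j^2-2E-c)}{2mE\,(E-X)}\approx0.594,\qquad a_2=\frac{X\,(2+X-E)}{6\,(E-X)}\approx10.8,
$$

$$
b_1=\frac{j^2-c}{m}\approx0.559,\qquad b_2=\frac{XE}3\approx12.9 .
$$

*Proof.* The values of $l$ in (3) are the midpoints of the unit cells of $[-\eta,L]$. The $n$th derivative of $e^{Xl^2/L^2}$ with respect to $l$ is $O(L^{-n})$ on this interval, uniformly for $X$ in bounded complex sets. The midpoint Euler–Maclaurin formula therefore gives

$$
\Theta=L\,m(X)+\eta-\frac{Xe^X}{12L}+O(L^{-2}).
$$

Take the logarithm in a small complex disc about $X_*$ on which $m\ne0$. Cauchy's estimates allow differentiation of the remainder, and we obtain

$$
\mathcal C=c+\frac\eta L\,c_1-\frac{c_2}{L^2}+O\Big(\frac{\eta^2}{L^2}+\frac1{L^3}\Big),\qquad c_1=X^2\Big(\frac1m\Big)'',\quad c_2=X^2\Big(\frac{Xe^X}{12m}\Big)'' . \tag{24}
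$$

The derivatives of $\mathcal C$ near $X_*$ have the corresponding expansions.

Let a dot denote $X\,d/dX$, so that $\partial j/\partial\ln X=E$ and $\dot E=E+\dot c$. Integration by parts gives $e^X/m=2j+1$. Differentiating this relation repeatedly,

$$
\begin{aligned}
E&=(j+\tfrac12)(X-j),\\
\dot c&=E\,(X-2j-\tfrac32)+X\,(j+\tfrac12),\\
\ddot c&=\dot c\,(X-2j-\tfrac12)+2E\,(X-E).
\end{aligned} \tag{25}
$$

In the same way, $c_1=(j^2-c)/m$ and $c_2=X(2E+\dot c)/6$. At $X_*$, where $\dot c=0$, these relations give

$$
\ddot c=2E(X-E)<0,\qquad \dot c_1=\frac{j\,(2E+c-j^2)}m,\qquad \dot c_2=\frac{X(4E+\ddot c)}6 .
$$

Since $\ddot c\ne0$, for large $L$ the function $\mathcal C$ has a stationary point $X_C$ near $X_*$, with

$$
\ln\frac{X_C}{X_*}=\frac1{\ddot c}\Big(-\frac\eta L\,\dot c_1+\frac{\dot c_2}{L^2}\Big)+O\Big(\frac{\eta^2}{L^2}+\frac1{L^3}\Big).
$$

By Theorem 2, $X_C=D/k_BT_C$, which proves (22). Substituting in (24) proves (23). ∎

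The estimate of [3] is thus the leading term of the exact critical temperature, and its relative error is of order $1/N$. For odd $N$, using the well depth $D$ in place of $N\hbar\omega_0/4$ reduces this error to order $1/N^2$. For large $N$, the peak height lies above $c_*k_B$ when $N$ is even and below it when $N$ is odd.

In the harmonic limit $T_C\to\infty$. The peak leaves every bounded temperature range, while its height tends to $c_*k_B\approx1.3225\,k_B$.

## 5. Conclusion

The high-temperature partition function of the anharmonic algebraic model has been extended to all temperatures and all orders in $1/N$, with the explicit error bound (8). The same order of accuracy holds for the free energy, mean energy and specific heat. For every Morse spectrum with at least two levels, the exact specific heat rises strictly to a single maximum and then falls strictly. Equations (22) and (23) give the position and height of that maximum for large $N$.

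These results concern the bound vibrational levels. As noted in [3], rotation and the dissociation continuum can matter near $T_C$ in a real gas. Whether the peak remains unique when they are included is not addressed here.
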